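\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Cont}{\mathrm{Cont}_0}
\newcommand{\tCont}{\widetilde{\mathrm{Cont}_0}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Quasi-flats for the discriminant and oscillation metrics]{Quasi-flats for the discriminant and oscillation metrics of contact connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the connected sum of any Liouville fillable contact manifold with $k$ summands, each of which is either a projective space or the boundary of a Liouville domain with periodic Reeb flow and non-zero symplectic homology. We prove that $\R^k$ embeds quasi-isometrically in the universal cover of its contactomorphism group, for the discriminant, zigzag, oscillation and fragmentation metrics. Under an index assumption a hyperplane of $\R^k$ embeds quasi-isometrically in the identity component of the contactomorphism group itself. In particular this group can be unbounded for a closed contact manifold. This happens for $\R P^{2n-1}\#\R P^{2n-1}$, $n\geq2$, and for contact structures on all spheres of odd dimension at least five. We also show that the oscillation metric is bounded for the unit cotangent bundle of a torus, although this manifold is orderable.
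\end{abstract}

\maketitle

\section{Introduction}

Hofer's metric gives the Hamiltonian group of a symplectic manifold a bi-invariant geometry at all scales. On contactomorphism groups bi-invariant metrics are discrete \cite{FPR}, so their interest lies at large scale, and the first thing to decide is whether they are bounded. After Sandon's example on $\R^{2n}\times S^1$ \cite{Sa}, Colin and Sandon \cite{CS} introduced the \emph{discriminant}, \emph{zigzag} and \emph{oscillation} (pseudo-)metrics. These are defined for every contact manifold $M$, on the universal cover $\tCont(M)$ of the identity component $\Cont(M)$ of the contactomorphism group. For closed manifolds, the main theorem of \cite{CS} says that they are bounded for the standard sphere and unbounded for the standard projective space.

Both statements have since been extended. Courte and Massot \cite{CM} proved boundedness when there is a supporting open book with flexible pages. Unboundedness was proved for lens spaces \cite{GKPS,AAS}, and then by Arlove \cite{Ar} for all closed strongly orderable manifolds with a periodic Reeb flow. In these results the elements of large norm are the iterates of the Reeb loop. They give one direction in $\tCont(M)$, and they project to the identity in $\Cont(M)$. Whether $\Cont(M)$ can carry any unbounded bi-invariant metric when $M$ is closed is recorded as an open question in \cite[Section 1.3]{Ar}, where work in progress of Allout and Arlove on circle bundles over surfaces is also announced.

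In this article we show that unboundedness survives connected sums, which in general destroy the periodicity of the Reeb flow. Different summands give independent directions, and loops account for at most one of them. Throughout, contact manifolds are closed, cooriented and of dimension $2n-1\geq3$, and coefficients are in $\Z_2$. A Liouville domain is \emph{graded} if the square of its canonical bundle is trivialized.

\begin{defi}\label{def:block}
A \emph{block} is a connected contact manifold which is either
\begin{enumerate}
\item[(a)] the boundary of a Liouville domain with non-zero symplectic homology, such that the time-$1$ map of the Reeb flow is the identity, or
\item[(b)] the standard $\R P^{2n-1}$.
\end{enumerate}
A block is \emph{positive} if it is of type (b), or if its filling is graded and the Reeb loop has positive Maslov index.
\end{defi}

Every norm on $\tCont(M)$ induces one on $\Cont(M)$, by minimizing over lifts. For $\bT=(T_1,\dots,T_k)\in\R^k$ we write $|\bT|=\max_j|T_j|$.

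\begin{thm}\label{thm:main}
Let $M=M_0\#\Sigma_1\#\cdots\#\Sigma_k$, where $M_0$ is any connected Liouville fillable contact manifold and $\Sigma_1,\dots,\Sigma_k$ are blocks. There are a homomorphism $\R^k\to\tCont(M)$, $\bT\mapsto\phi_{\bT}$, and a constant $C>0$ with the following properties, where $\nu$ is any of the discriminant, zigzag, oscillation and fragmentation norms.
\begin{enumerate}
\item[(i)] For all $\bT$ we have $\;C^{-1}|\bT|-C\leq\nu(\phi_{\bT})\leq C|\bT|+C$.
\item[(ii)] Assume that $M_0$ has a graded filling and that the blocks are positive. If $T_1+\cdots+T_k=0$ then the same inequalities hold for the induced norm of the image of $\phi_{\bT}$ in $\Cont(M)$.
\end{enumerate}
\end{thm}

When $k=1$ and $M_0$ is the standard sphere, (i) is the theorem of Colin and Sandon for blocks of type (b), and follows from \cite{Ar} for blocks of type (a). In general $M$ has no periodic Reeb flow: for instance $T^3\#\R P^3$ is not Seifert fibered. Part (ii) answers the question mentioned above.

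\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(i)] The discriminant metric on $\Cont(\R P^{2n-1}\#\R P^{2n-1})$ is unbounded for all $n\geq2$.
\item[(ii)] Let $n\geq3$ and $k\geq1$, and let $(M_0,\xi_0)$ be the standard $S^{2n-1}$ or any other connected contact manifold of that dimension with a graded Liouville filling. There is a Liouville fillable contact structure $\xi$ on $M_0$, equal to $\xi_0$ outside a ball, such that $\Cont(M_0,\xi)$ with the discriminant metric contains a quasi-isometrically embedded subgroup $\R^k$.
\end{enumerate}
\end{cor}

In particular these groups are not uniformly simple, unlike those studied in \cite{CM}. Recall also that all bi-invariant metrics on $\mathrm{Diff}_0(S^{2n-1})$ are bounded \cite{BIP}.

One might hope that orderability, or non-vanishing of symplectic homology, is enough for unboundedness. For the oscillation metric it is not, so periodicity cannot simply be erased from Definition \ref{def:block}.

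\begin{prop}\label{prop:torus}
The oscillation norm on $\tCont(S^*T^n)$, $n\geq2$, is at most $4$.
\end{prop}

To prove Theorem \ref{thm:main} we associate to each block a subadditive function $\sigma_j:\tCont(M)\to\Z$. On the block alone, $\sigma_j(\phi)$ would be the number of Reeb loops one has to add to $\phi$ to make a spectral number change sign. The Reeb loop does not extend to the connected sum. However, it determines a fibered twist supported inside the filling of the block, and the twist does extend. We therefore work with the Floer homology of the powers of this twist.

Several ingredients come from earlier work. That a spectral quantity can change sign only on the discriminant is the principle behind \cite{Gi,Sa,CS}. Contact spectral numbers were defined by Albers and Merry \cite{AM} using Rabinowitz Floer homology, and the pair-of-pants product was applied to such numbers in \cite{Ca,DUZ}. Exchanging a fibered twist for a change of slope is an idea of Seidel \cite{Se} and Uljarevi\'c \cite{U1}, and the classes $y_m$ below are twisted versions of the invertible class of Uebele \cite{Ue}. We pass from the blocks to $M$ through the symplectic homology of cobordisms of Cieliebak and Oancea \cite{CO}. Finally, for projective summands we use a filling of a double cover. Such fillings are used by Cant, Kilgore and Zhang \cite{CKZ} to construct an analogue of Givental's non-linear Maslov index on certain finite quotients, with no periodicity assumption.

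Section \ref{sec:metrics} recalls the metrics and Section \ref{sec:torus} proves Proposition \ref{prop:torus}. Sections \ref{sec:spectral} and \ref{sec:classes} contain the Floer theory. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:sums} and \ref{sec:loops} for blocks of type (a). Section \ref{sec:examples} treats blocks of type (b) and proves Corollary \ref{cor:main}.

\section{The discriminant and oscillation metrics}\label{sec:metrics}

Let $(M,\ker\alpha)$ be a contact manifold, with Reeb vector field $R$ and Reeb flow $R_s$. We also regard $R_s$ as an element of $\tCont(M)$. Hamiltonians are defined for $t\in[0,1]$ and are piecewise smooth in $t$. We write $h*h'$ for the Hamiltonian equal to $2h_{2t}$ for $t\leq\frac12$ and to $2h'_{2t-1}$ afterwards. If $h$ and $h'$ generate $\phi$ and $\phi'$ then $h*h'$ generates $\phi'\phi$.

A \emph{discriminant point} of a contactomorphism $\phi$ is a fixed point $q$ with $(\phi^*\alpha)_q=\alpha_q$, that is, the projection of a fixed point of the lift of $\phi$ to the symplectization. We call an element of $\tCont(M)$ \emph{regular} if its endpoint has no discriminant point. An isotopy $\{\phi_t\}$ starting at the identity is \emph{embedded} if $\phi_s^{-1}\phi_t$ has no discriminant point for $s\neq t$. It is \emph{positive} or \emph{negative} if its Hamiltonian is. We use the same three words for the classes of such isotopies.

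The discriminant norm $\nu_{\rm dis}$ is the word norm for the embedded isotopies, and the zigzag norm $\nu_{\rm zig}$ is the word norm for those that are in addition positive or negative. Let $\nu^+(\phi)$ be the least number of positive letters in a word of the second kind representing $\phi$. The oscillation pseudo-norm is $\nu_{\rm osc}(\phi)=\nu^+(\phi)+\nu^+(\phi^{-1})$. The fragmentation norm $\nu_{\rm frag}$ is the word norm for the isotopies supported in a Darboux ball. By \cite[Sections 2, 3 and 5]{CS} these are finite and invariant by conjugation, a negative element is a product of negative embedded ones, and
\begin{equation}\label{eq:compare}
\max(\nu_{\rm dis},\nu_{\rm osc})\leq\nu_{\rm zig}\leq2\,\nu_{\rm frag}.
\end{equation}
Fragmentation by a partition of unity \cite{Ry} shows that $\nu_{\rm frag}$ is bounded near the identity. So all four norms grow at most linearly along autonomous flows.

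Following \cite{EP}, write $\phi<\psi$ if $\phi^{-1}\psi$ is positive. This relation is transitive and bi-invariant. If $h$ generates $\phi$, the composition formula for Hamiltonians shows that $\phi<\psi$ if and only if $\psi$ is generated by some $h'>h$. In that case $R_\epsilon\phi<\psi$ and $\phi<\psi R_{-\epsilon}$ for small $\epsilon$.

We will also use that
$$\Spec(\phi)=\{\,s\in\R\;|\;R_s\phi\text{ is not regular}\,\}$$
is closed and has measure zero. Indeed, suppose $q$ is a discriminant point of $R_{s_0}\phi$, and write this map as $(x,y,z)\mapsto(X,Y,Z)$ in a chart at $q$ where $\alpha=dz-y\,dx$. For $s$ near $s_0$, the discriminant points of $R_s\phi$ near $q$ are critical points of $Z-z+(x-X)Y$ with value $s_0-s$. The claim follows from Sard's theorem.

\section{Boundedness of the oscillation metric for $S^*T^n$}\label{sec:torus}

The manifold $S^*T^n$ is orderable \cite{EP}, and its standard filling has non-zero symplectic homology \cite{Vi}.

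\begin{proof}[Proof of Proposition \ref{prop:torus}]
Write $\R^n=E_1\oplus E_2$, where neither subspace contains a non-zero point of $\Z^n$. Given $L>0$, choose for $i=1,2$ a closed solid ellipsoid $B_i\subset\R^n$, centered at the origin, which contains the ball of radius $L$ of $E_i$ and no non-zero point of $\Z^n$. The support function $p\mapsto\max_{v\in B_i}\langle p,v\rangle$ is a positive homogeneous Hamiltonian on the complement of the zero section of $T^*T^n$. Its flow is $(q,p)\mapsto(q+tv(p),p)$ with $v(p)\in\partial B_i$, and has no fixed point for $0<t\leq1$. Hence it defines a positive embedded element $\psi_i$.

The product $\psi_1\psi_2$ is generated by the support function of $B_1+B_2$, which exceeds any given multiple of $|p|$ when $L$ is large. So for every $\phi$ we can arrange that $\phi<\psi_1\psi_2$. Then $\phi$ is the product of $\psi_1\psi_2$ and a negative element, and $\nu^+(\phi)\leq2$. The same holds for $\phi^{-1}$.
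\end{proof}

\begin{q}
Is the discriminant metric bounded for $S^*T^n$? If it is not, then it is not equivalent to the oscillation metric, which would answer a question of \cite{CS}.
\end{q}

\section{Spectral numbers}\label{sec:spectral}

From now on $M$ is as in Theorem \ref{thm:main}. Until Section \ref{sec:examples} all blocks are of type (a).

\subsection{The filling, the flows and the twist}\label{sub:setup}

Let $V_j$ be the filling of $\Sigma_j$, and put $V=\bigsqcup V_j$ and $\Sigma=\partial V$. Let $u$ be the radial coordinate of the completion $\widehat V$, extended by zero over the skeleton, so that $V=\{u\leq1\}$. In the situation of Theorem \ref{thm:main}(ii) we denote by $\mu_j\geq1$ the Maslov index of the Reeb loop of $\Sigma_j$. It is normalized as a shift of Conley--Zehnder indices, so that the Hopf flow of $S^{2n-1}$ has index $2n$.

A principal Reeb orbit of $\Sigma_j$ has a neighborhood
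$$(\R/p_j\Z)\times\{\,w\in\C^{n-1}\;|\;v:=\pi|w|^2<\epsilon_j\,\}$$
on which the contact form is $dz+\frac12(x\,dy-y\,dx)$, where $w=x+iy$ and $1/p_j$ is an integer. In the situation of (ii) we take $\epsilon_j\leq1/\mu_j$. Choose a non-decreasing function $\eta_j$ which is $0$ near $0$ and $1$ on $[\epsilon_j/10,\infty)$. Let $h_j:\Sigma\to[0,1]$ be equal to $\eta_j(v)$ on this neighborhood, to $1$ on the rest of $\Sigma_j$, and to $0$ on the other components. It is invariant by the Reeb flow.

Let $(W,\lambda)$ be obtained from the disjoint union of $\{u\leq2\}$ and the filling of $M_0$ by attaching $k$ Weinstein $1$-handles. The $j$-th handle joins $M_0$ to $\Sigma_j$, away from the support of $h_j$. Then $\partial W=M$, and we take $\alpha=\lambda|_M$. Let $T_{\min}>0$ be the least period of a closed Reeb orbit of $\alpha$. Let $r$ be the radial coordinate of $\widehat W$, again extended by zero. The Liouville flow embeds $\widehat V$ in $\widehat W$, and $r\leq u/2$ on $\widehat V$, with equality on the cone over a neighborhood of the support of each $h_j$.

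We identify a contact Hamiltonian $h$ on $M$ with the homogeneous function $rh$ on the symplectization $\{r>0\}$. The functions $H_j=uh_j$, extended by zero, are of this kind. They have disjoint supports and Poisson commute with $r$. We define $\phi_{\bT}$ to be the element generated by
$$H_{\bT}=T_1H_1+\cdots+T_kH_k.$$
The map $\bT\mapsto\phi_{\bT}$ is a homomorphism, and the upper bounds in Theorem \ref{thm:main} follow from Section \ref{sec:metrics}.

Finally let $\kappa=\kappa(u)$ be a function on $\widehat V$ equal to $0$ for $u\leq\frac14$ and to $u$ for $u\geq\frac13$. Since the Reeb flow of $\Sigma$ is $1$-periodic, the time-$1$ map $\tau$ of $\kappa$ is supported in the interior of the \emph{core} $\{u\leq\frac12\}$. We extend $\tau$ by the identity to an exact symplectomorphism of $\widehat W$.

\subsection{Filtered Floer homology}

We use the conventions of \cite{CFO,CO}, in which $\iota_{X_F}d\lambda=-dF$. Let $F$ be a Hamiltonian on $\widehat W$ which is affine in $r$ at infinity, and whose average slope is positive and is not the period of a Reeb orbit. For $m\in\Z$, an \emph{$m$-orbit} of $F$ is a trajectory $\gamma:[0,1]\to\widehat W$ with $\tau^m(\gamma(1))=\gamma(0)$. Its action is
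\begin{equation}\label{eq:action}
\int_0^1\big(dF_t(Z)-F_t\big)(\gamma(t))\,dt\;+\;m\,(u\kappa'-\kappa)(\gamma(1)),
\end{equation}
where $Z$ is the Liouville field. The last term is zero outside the core, and homogeneous terms of $F$ do not contribute to the integrand. The $m$-orbits with action in $(a,b)$ generate, after a small perturbation, a Floer complex with homology $HF_m^{(a,b)}(F)$. Endpoints of action windows are always taken outside the spectra involved, which excludes a set of measure zero. Jumps of $F$ in $t$ are removed by a reparametrization of time.

We take the following standard facts from Floer theory. See \cite[Sections 2, 5 and 10]{CO} for the untwisted theory, \cite{U1,U2} for exact symplectomorphisms, and \cite{Sch,AS} for the filtered product.
\begin{enumerate}
\item[(F1)] There are long exact sequences for $a<b<c$. For $F\leq F'$ there are functorial continuation maps $HF_m^{(a,b)}(F)\to HF_m^{(a,b)}(F')$, compatible with these sequences. Adding a constant $s$ to $F$ lowers all actions by $s$.
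\item[(F2)] For $\tau$-invariant $F$ and $F'$ there is a pair-of-pants product
$$HF_m^{(a,b)}(F)\otimes HF_{m'}^{(a',b')}(F')\to HF_{m+m'}^{(\max(a+b',a'+b),\,b+b')}(F*F'),$$
compatible with continuation and with changes of window. It counts sections of the flat bundle over the pair of pants with monodromies $\tau^m$ and $\tau^{m'}$.
\item[(F3)] (No escape, \cite[Lemma 7.2]{AbS}, \cite[Section 2.2]{CO}.) Suppose that near a hypersurface $\{u=L\}$, $L>1$, the Hamiltonians are affine in $u$ and the almost complex structure is cylindrical. Then Floer cylinders and pairs of pants with all asymptotes in $\{u<L\}$ stay in $\{u\leq L\}$. The same holds for the monotone homotopies used in Viterbo's transfer map. The proof takes place outside $\{u<L\}$, where $\tau$ is the identity.
\item[(F4)] (Naturality, \cite{Se,U1}.) On $\widehat V$, if $F$ Poisson commutes with $u$, then composing paths with the flow of $m\kappa$ gives an isomorphism $HF_m^{(a,b)}(F)\cong HF_0^{(a,b)}(F+m\kappa)$, compatible with continuation and with products.
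\end{enumerate}

\begin{lemma}\label{lem:excision}
Let $F\leq F'$. Assume that $F=F'$ on an open set which contains all $m$-orbits of $F$ and of $F'$ with action in $[a,b]$. Then $HF_m^{(a,b)}(F)\to HF_m^{(a,b)}(F')$ is an isomorphism.
\end{lemma}

\begin{proof}
Use the same small perturbation for $F$ and $F'$, and the linear homotopy between them. The two complexes have the same generators, with the same actions. A solution of the continuation equation strictly lowers the action unless it is stationary, and the stationary solutions are regular. So the chain map is triangular with ones on the diagonal.
\end{proof}

\subsection{Walls and spectral numbers}

For $\rho>1$ consider the neck $N$ and the cobordism $X$ given by
$$N=N_\rho=\{1\leq r\leq\rho\},\qquad X=X_\rho=\{r\leq\rho\}\setminus\mathrm{int}\,V.$$
Note that $\Sigma\subset X\supset N$. Let $K$ be one of these three sets. A \emph{wall} for $K$ is an autonomous Hamiltonian $G\geq0$ which vanishes near $K$, is constant on the core and is affine at infinity, with a positive slope no rational multiple of which is a Reeb period of $M$ or $\Sigma$. For a compactly supported Hamiltonian $H$ put
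$$SH_m^{(a,b)}(K,H)=\varinjlim_G HF_m^{(a,b)}(H+G),\qquad SH_m^{<b}(K,H)=\varprojlim_{a\to-\infty}SH_m^{(a,b)}(K,H).$$
Let $SH_m^{(a,\infty)}(K,H)$ and $SH_m(K,H)$ be the direct limits of these two groups as $b\to\infty$. We omit $H$ when it is zero. The group $SH_0(K)$ is the symplectic homology of \cite{CO}, and in particular $SH_0(\Sigma)$ is the Rabinowitz Floer homology of $V$ \cite{CFO}.

Since $H$ is bounded, (F1) identifies $SH_m(K,H)$ with $SH_m(K)$. For $x\in SH_m(K)$ we define
$$c_K(x,H)=\inf\{\,b\;|\;x\text{ is in the image of }SH_m^{<b}(K,H)\,\}\in[-\infty,\infty).$$
By (F2) there are products $SH_m(K)\otimes SH_{m'}(K)\to SH_{m+m'}(K)$. A wall for $X$ is also a wall for $\Sigma$ and for $N$. So for $K=\Sigma,N$ we have restriction maps $SH_m(X)\to SH_m(K)$, $x\mapsto x|_K$, which respect the products.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item[(i)] If $H'\geq H+s$ on $K$ for a constant $s$, then $c_K(x,H')\leq c_K(x,H)-s$. Hence $c_K(x,H)$ depends only on $H|_K$, and is either always $-\infty$ or $1$-Lipschitz for the uniform norm.
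\item[(ii)] $c_K(x|_K,H)\leq c_X(x,H)$ for $x\in SH_m(X)$.
\item[(iii)] $c_K(xx',H*H')\leq c_K(x,H)+c_K(x',H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), given a wall $G$ and $\epsilon>0$ there is a wall $G'$ with $H+s+G\leq H'+\epsilon+G'$. Part (ii) holds because restriction is defined on each window. For (iii) we may assume by (i) that $H$ and $H'$ vanish on the core. We then apply (F2), noting that $(H+G)*(H'+G)=H*H'+2G$.
\end{proof}

In particular $c_N(x,h)$ is defined for every contact Hamiltonian $h$ on $M$. To study it we use a cofinal sequence of walls $g_i(r)$ for $N$ of the following shape, where $\delta_i\to0$ and $D_i,\theta_i\to\infty$. On $[0,1]$ the function $g_i$ is non-increasing, equal to $D_i$ for $r\leq1-\delta_i$, and convex where $g_i\leq D_i/2$. On $[\rho,\infty)$ it is convex, with slope $\theta_i$ for $r\geq\rho+\delta_i$. The wall contributes $A_i(r)=rg_i'(r)-g_i(r)$ to the integrand of \eqref{eq:action}. For large $i$ this function has the following properties.
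\begin{enumerate}
\item[(W1)] $A_i\leq0$ for $r\leq\rho$, $A_i\geq0$ for $r\geq1$, and $|A_i|\geq\frac12|g_i'|$.
\item[(W2)] $|A_i|\to\infty$ uniformly outside every neighborhood of $[1,\rho]$.
\item[(W3)] If $A_i(r_i)$ is bounded then $g_i(r_i)\to0$. Indeed, convexity then gives $g_i(r_i)\leq\delta_i|g_i'(r_i)|$.
\end{enumerate}

\begin{lemma}\label{lem:spectrality}
Let $h$ be a contact Hamiltonian on $M$ generating $\phi$, and let $c=c_{N_\rho}(x,h)$.
\begin{enumerate}
\item[(i)] If $\phi$ is regular and $\log\rho>\max|dh_t(R)|$, then $c\neq0$.
\item[(ii)] If $h$ is invariant by the Reeb flow and $-\infty<c<0$, then $c\in\Spec(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\beta(r)\,rh$, where $0\leq\beta\leq1$ has compact support in $(\frac12,\infty)$ and equals $1$ near $[1,\rho]$. Suppose that $c$ is finite. Then there are $m$-orbits $\gamma_i$ of $H+g_i(r)$ whose actions tend to $c$. Otherwise a cofinal subsequence would have no actions in some interval $[b,b']$ with $b<c<b'$, and $SH_m^{<b}(N,H)\to SH_m^{<b'}(N,H)$ would be an isomorphism, against the definition of $c$. The action of $\gamma_i$ differs from $\int A_i(r(\gamma_i))\,dt$ by a term which is bounded independently of $i$, and which vanishes if $\gamma_i$ stays near $N$.

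(i) Suppose $c=0$. The flow of the wall preserves $r$, so $|\frac{d}{dt}\log r|\leq\max|dh_t(R)|$ along $\gamma_i$. Hence $\gamma_i$ cannot visit both $\{r<1\}$ and $\{r>\rho\}$. By (W1), $A_i$ has constant sign along $\gamma_i$, and so $\int|A_i(r(\gamma_i))|\,dt$ is bounded. By (W2) and the uniform Lipschitz bound on $\log r$, the paths $\gamma_i$ eventually lie in any given neighborhood of $N$. They are therefore closed, and $\int|g_i'(r(\gamma_i))|\,dt\leq2\int|A_i(r(\gamma_i))|\,dt\to0$. They solve $\dot\gamma_i=X_{rh}+g_i'(r)R$. By Gronwall's inequality a subsequence converges to a closed trajectory of $rh$. So $\phi$ is not regular.

(ii) Now $r$ has a constant value $r_i$ along $\gamma_i$. By (W2) the orbits approach $N$, so they are closed and $A_i(r_i)\to c$. As $c<0$ we get $r_i\to1$, and $g_i'(r_i)\to c$ by (W3). The flows of $rh$ and of the wall commute, so $g_i'(r_i)$ belongs to the closed set $\Spec(\phi)$.
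\end{proof}

\section{The classes associated to a block}\label{sec:classes}

We first recall why the groups of $\Sigma$ can be computed in $\widehat V$ \cite{Vi,CO,U2}. Take the functions $g_i$ above with $\rho=1$, and large numbers $L_i$. Let $G_i$ be equal to $g_i(u)$ for $u\leq L_i-1$, concave and non-decreasing in $u$ for $L_i-1\leq u\leq L_i$, constant on the rest of $\{r\leq L_i\}$, and then convex in $r$, with slope $\theta_i/2$ for $r\geq L_i+1$. These walls for $\Sigma$ are cofinal. Outside $\{u<L_i-1\}$ we have $G_i\geq\theta_i(L_i-3)$. So the orbits there have action at most
$$\max\big(L_i\theta_i^-,\;(L_i+1)\theta_i/2\big)-\theta_i(L_i-3),$$
where $\theta_i^-$ is the largest Reeb period of $\Sigma$ below $\theta_i$. We choose $L_i\to\infty$ so fast that this tends to $-\infty$. If $H$ has compact support in $\widehat V$, then in a fixed window all generators lie in a fixed compact subset of $\widehat V$ for large $i$. By (F3), $SH_m^{(a,b)}(\Sigma,H)$ and the products can be computed in $\widehat V$, with the walls $g_i(u)$.

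The proof of Lemma \ref{lem:spectrality}(ii) applies in $\widehat V$ with $\rho=1$, and then needs no assumption on the sign. Thus, if $h$ is a Reeb invariant Hamiltonian on $\Sigma$ generating $\phi$,
\begin{equation}\label{eq:specSigma}
c_\Sigma(x,h)\in\Spec(\phi)\cup\{-\infty\}.
\end{equation}

Fix $j\in\{1,\dots,k\}$. The ring $SH_0(\Sigma)$ is the product of the Rabinowitz Floer homologies of the components of $V$. Let $e$ be the unit of the $j$-th factor. It satisfies $e^2=e$ and $c_\Sigma(e,0)\leq0$, and $c_\Sigma(e,h)$ depends only on $h|_{\Sigma_j}$.

\begin{lemma}\label{lem:unit}
\begin{enumerate}
\item[(i)] For every $a<0$ the image of $e$ in $SH_0^{(a,\infty)}(\Sigma)$ is non-zero.
\item[(ii)] There is a constant $C_0$ such that $c_\Sigma(e,Th_j)\leq C_0-T$ for all $T\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is enough to consider $a$ close to $0$. By \cite[Proposition 1.4]{CFO} there is then an exact sequence
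$$H^{n-*}(V_j,\Sigma_j)\to SH_*(V_j)\to SH_0^{(a,\infty)}(\Sigma_j),$$
where $SH_*(V_j)$ is the usual symplectic homology and the first map factors through the ring homomorphism $H^{n-*}(V_j)\to SH_*(V_j)$. Since $H^0(V_j,\Sigma_j)=0$, the image of the first map consists of nilpotent elements. It does not contain the unit, because $SH_*(V_j)\neq0$. The second map sends the unit to the image of $e$.

(ii) This is the classical energy--capacity argument, as in \cite{Sch}. The flow $\psi_s$ of $h_j-1$ on $\Sigma_j$ is supported in the Reeb invariant set $U=\{v\leq\epsilon_j/10\}$. A cut-off translation in the coordinate $w$ gives a Reeb invariant Hamiltonian $f$ whose flow satisfies $\chi_1(U)\cap U=\emptyset$. The isotopy $\{\psi_{Tt}\chi_t\}$ is generated by $f^T=T(h_j-1)+f\circ\psi_{-Tt}$.

If $q$ is fixed by $R_s\psi_T\chi_1$ then $\chi_1(q)\notin U$, since otherwise $q$ would be in $U$ as well. Hence the fixed points of $R_s\psi_T\chi_1$ do not depend on $T$, and neither does $\Spec(\psi_T\chi_1)$. This set has measure zero. By \eqref{eq:specSigma} and continuity, $c_\Sigma(e,f^T)=c_\Sigma(e,f)\leq\max|f|$. Lemma \ref{lem:formal}(i) now gives $c_\Sigma(e,Th_j)\leq2\max|f|-T$.
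\end{proof}

The function $m\kappa$ equals $m$ on $\Sigma$. So, as $G$ runs over the walls for $\Sigma$ in $\widehat V$, each of the families $G+m\kappa$ and $G+m$ dominates the other up to arbitrarily small constants. By (F4) we get isomorphisms $SH_m(\Sigma)\cong SH_0(\Sigma)$, compatible with products, which raise actions by $m$ up to an arbitrarily small error. The same is true after adding a Reeb invariant Hamiltonian, cut off by a function of $u$. Let
$$y_m\in SH_m(\Sigma)$$
be the class corresponding to $e$. The properties of $e$ give the following.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item[(i)] $y_my_{m'}=y_{m+m'}$.
\item[(ii)] $c_\Sigma(y_m,0)\leq-m$ and $c_\Sigma(y_m,H_{\bT})\leq C_0-T_j-m$.
\item[(iii)] If $m<0$ and $0<a<1$ then the image of $y_m$ in $SH_m^{(a,\infty)}(\Sigma)$ is non-zero.\qed
\end{enumerate}
\end{lemma}

To carry these classes to $M$ we use that the negative actions of a cobordism come from its negative boundary, and the positive ones from its positive boundary (compare \cite{CO}). In the next lemma $H_{\bT}$ is cut off by a function of $u$, outside a neighborhood of $X$.

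\begin{lemma}\label{lem:cobordism}
\begin{enumerate}
\item[(i)] For $a<b<0$ the restriction $SH_m^{(a,b)}(X,H_{\bT})\to SH_m^{(a,b)}(\Sigma,H_{\bT})$ is an isomorphism.
\item[(ii)] For $0<a<b$ the restriction $SH_m^{(a,b)}(X)\to SH_m^{(a,b)}(N)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_i'$ be equal to $G_i$ on $V$, to zero on $X$, and for $r\geq\rho$ to a convex function of $r$ as in Section \ref{sec:spectral}, with final slope $\theta_i/2$. These are cofinal walls for $X$. Since $r\leq u/2$ on $\widehat V$, we have $G_i'\leq G_i$ for large $i$.

(i) The flows of $H_{\bT}+G_i'$ and $H_{\bT}+G_i$ preserve $\mathrm{int}\,V$, where the two Hamiltonians agree. Consider the orbits outside this set, for $i$ large. The cut-off contributes a bounded term to the action, and only where the contribution of the wall is large and positive. So by (W1) the orbits of $H_{\bT}+G_i'$ have non-negative action, and so do those of $H_{\bT}+G_i$ in $\{u<L_i-1\}$. The remaining orbits of $H_{\bT}+G_i$ have action below $a$. Thus Lemma \ref{lem:excision} applies.

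(ii) Compare $G_i'$ with the wall for $N$ that agrees with it on $\{r>1\}$ and equals $g_i(r)$ on $\{r\leq1\}$. This wall equals $D_i$ on $V$, so it dominates $G_i'$. For large $i$, all $m$-orbits of either wall in $\{r\leq1\}$ have non-positive action. Again Lemma \ref{lem:excision} applies.
\end{proof}

\section{Unboundedness for connected sums}\label{sec:sums}

We will deduce Theorem \ref{thm:main}(i) from the following statement.

\begin{prop}\label{prop:sigma}
For each $j$ there is a function $\sigma_j:\tCont(M)\to\Z$ with the following properties.
\begin{enumerate}
\item[(i)] $\sigma_j(\phi'\phi)\leq\sigma_j(\phi')+\sigma_j(\phi)$ and $\sigma_j(\phi)+\sigma_j(\phi^{-1})\geq0$.
\item[(ii)] $\sigma_j(\chi\phi)\leq\sigma_j(\phi)$ if $\chi$ is positive, and $\sigma_j(\chi)\leq1$ if $\chi$ is embedded.
\item[(iii)] $|\sigma_j(\phi_{\bT})+T_j|\leq C_0+1$.
\end{enumerate}
\end{prop}

We keep $j$ fixed. A \emph{lift} of $y_m$ is a class $x\in SH_m(X_\rho)$ with $x|_\Sigma=y_m$. We say that a contact Hamiltonian $h$ on $M$ is \emph{$m$-positive} if for every sufficiently large $\rho$ there is a lift $x$ of $y_m$ with $c_{N_\rho}(x|_{N_\rho},h)<0$.

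\begin{lemma}\label{lem:positive}
\begin{enumerate}
\item[(i)] If $h$ is $m$-positive and $h'\geq h$ then $h'$ is $m$-positive.
\item[(ii)] If $h$ is $m$-positive and $h'$ is $m'$-positive then $h*h'$ is $(m+m')$-positive.
\item[(iii)] Let $h^s$, $s\in[0,1]$, be a smooth family of Hamiltonians which all generate regular elements. If $h^0$ is $m$-positive then so is $h^1$.
\item[(iv)] $H_{\bT}$ is $m$-positive for $m>C_0-T_j$.
\item[(v)] The constant $-\epsilon$ is $1$-positive for $0<\epsilon<T_{\min}$.
\item[(vi)] The zero Hamiltonian is not $m$-positive for $m<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{lem:formal}, since by Lemma \ref{lem:classes}(i) a product of lifts is a lift.

(iii) Take $\log\rho>\max|dh^s_t(R)|$. The function $s\mapsto c_N(x|_N,h^s)$ is identically $-\infty$, or else it is continuous and, by Lemma \ref{lem:spectrality}(i), never zero.

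(iv) By Lemma \ref{lem:classes}(ii), $y_m$ comes from $SH_m^{<b}(\Sigma,H_{\bT})$ for some $b<0$. By Lemma \ref{lem:cobordism}(i) it has, for every $\rho$, a lift $x$ with $c_X(x,H_{\bT})<0$. Now apply Lemma \ref{lem:formal}(ii).

(v) Since $c_\Sigma(y_1,0)<0$, the same argument gives a lift $x$ of $y_1$ with $c_N(x|_N,0)<0$. For $0\leq s\leq\epsilon$ the negative elements of $\Spec(R_{-s})$ are at most $\epsilon-T_{\min}$. By Lemma \ref{lem:spectrality}(ii), the spectral number of $x|_N$ for the contact Hamiltonian $-s$ never enters $(\epsilon-T_{\min},0)$. By continuity it stays negative.

(vi) Let $0<a<1$. If $c_N(x|_N,0)<0$ then $x|_N$ vanishes in $SH_m^{(a,\infty)}(N)$. By Lemma \ref{lem:cobordism}(ii), $x$ vanishes in $SH_m^{(a,\infty)}(X)$. Hence $x|_\Sigma$ vanishes in $SH_m^{(a,\infty)}(\Sigma)$, and by Lemma \ref{lem:classes}(iii) it is not $y_m$.
\end{proof}

By (iii), for Hamiltonians generating a given regular element of $\tCont(M)$, being $m$-positive depends only on that element. We say that an arbitrary $\phi\in\tCont(M)$ is \emph{$m$-admissible} if every regular $\psi>\phi$ is $m$-positive, and we define
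$$\sigma_j(\phi)=\inf\{\,m\in\Z\;|\;\phi\text{ is $m$-admissible}\,\}.$$
By (i), an element generated by an $m$-positive Hamiltonian is $m$-admissible.

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
We first show that if $\phi$ is $m$-admissible and $\phi'$ is $m'$-admissible, then $\phi'\phi$ is $(m+m')$-admissible. Let $\psi>\phi'\phi$ be regular. For almost every small $\epsilon>0$ the elements $R_\epsilon\phi>\phi$ and $\psi\phi^{-1}R_{-\epsilon}>\phi'$ are both regular, because spectra have measure zero and regularity is invariant by conjugation. They are then $m$-positive and $m'$-positive respectively. By Lemma \ref{lem:positive}(ii) their product $\psi$ is $(m+m')$-positive.

Next let $h$ generate an embedded isotopy $\{\chi_t\}$. For $0<s\leq1$ the Hamiltonian $h^s_t=sh_{st}$ generates a regular element. For small $s$ it is $1$-positive, by parts (v) and (i) of Lemma \ref{lem:positive}. By part (iii), $h=h^1$ is $1$-positive. So embedded elements are $1$-admissible. As they generate the group, $\sigma_j<\infty$ everywhere.

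Suppose that the identity is $m$-admissible for some $m<0$. For $0<\epsilon<T_{\min}$ the element $R_{-\epsilon}$ is embedded, so $R_{-\epsilon}=R_{-\epsilon}\cdot\id\cdot\id$ is $(2m+1)$-admissible. Then the constant $-\epsilon/2$ is $(2m+1)$-positive, and so is the zero Hamiltonian. As $2m+1<0$, this contradicts Lemma \ref{lem:positive}(vi). It follows that if $\phi$ is $m$-admissible and $\phi^{-1}$ is $m'$-admissible, then $m+m'\geq0$. Hence $\sigma_j$ is finite, and we have proved (i) and the second half of (ii). The first half of (ii) holds because $\psi>\chi\phi$ implies $\psi>\phi$ when $\chi$ is positive.

Finally, Lemma \ref{lem:positive}(iv) gives $\sigma_j(\phi_{\bT})\leq C_0+1-T_j$. The same inequality for $-\bT$, together with (i), gives $\sigma_j(\phi_{\bT})\geq-C_0-1-T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Write $\phi\psi^{-1}$ as a word in embedded elements. By Proposition \ref{prop:sigma}, multiplying by one letter raises $\sigma_j$ by at most $1$, and does not raise it if the letter is positive. Exchanging the roles of $\phi$ and $\psi$ as well, we get
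\begin{equation}\label{eq:lipschitz}
|\sigma_j(\phi)-\sigma_j(\psi)|\leq\min(\nu_{\rm dis},\nu_{\rm osc})(\phi\psi^{-1}).
\end{equation}
Take $\phi=\phi_{\bT}$, $\psi=\id=\phi_{\mathbf 0}$, and $j$ with $|T_j|=|\bT|$. By Proposition \ref{prop:sigma}(iii) the discriminant and oscillation norms of $\phi_{\bT}$ are at least $|\bT|$ minus a constant. For the other two norms use \eqref{eq:compare}.
\end{proof}

\section{Unboundedness for the contactomorphism group}\label{sec:loops}

We now make the assumptions of Theorem \ref{thm:main}(ii). The gradings extend over the $1$-handles to $W$. A closed Hamiltonian trajectory then has a \emph{mean index}, for which we use the following properties \cite{SZ}. It is continuous, homogeneous under iteration, and zero on paths of unipotent matrices. Composition with a loop adds the Maslov index of the loop. For a non-degenerate orbit it differs from the Conley--Zehnder index by at most $n$.

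The trajectories of the lift to the symplectization of a loop $\ell\in\pi_1(\Cont(M))$ all have the same mean index $\mu(\ell)$, and $\mu(\ell^{-1})=-\mu(\ell)$. We will see that this one number determines all the $\sigma_j(\ell)$, up to a bounded error.

\begin{prop}\label{prop:loops}
For all $\ell\in\pi_1(\Cont(M))$ and all $j$ we have $\,|\sigma_j(\ell)+\mu(\ell)/\mu_j|\leq2n+4$.
\end{prop}

The idea is to connect $\ell$ to $\phi\ell$, for a very positive $\phi$, by the flow of $H_j$. This flow is the identity on the other summands, so their Reeb dynamics plays no role. Its own closed orbits have non-negative mean index.

\begin{lemma}\label{lem:index}
Let $T\geq0$, and let $\gamma$ be a $1$-periodic orbit of $F=TH_j+g(r)$ in $\{r>0\}$ along which $|g'(r)|<\min(T_{\min},1/\mu_j)$. Then the mean index of $\gamma$ is at least $-1$.
\end{lemma}

\begin{proof}
Outside the support of $H_j$ the orbit follows the Reeb flow for time $g'(r)$. So it is constant, its linearized flow is unipotent and its mean index is $0$.

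Near the support of $H_j$ we have $r=u/2$. Over the neighborhood chosen in Section \ref{sub:setup}, $F=Tu\,\eta_j(v)+g(u/2)$ is a function of $I_1=u$ and $I_2=uv$. These generate commuting circle actions, namely the Reeb flow of $\Sigma_j$ and the rotation of $w$, with Maslov indices $\mu_j$ and $2(n-1)$. The orbit follows this torus action with constant speeds
$$\partial F/\partial I_1=T(\eta_j-v\eta_j')+g'/2,\qquad\partial F/\partial I_2=T\eta_j'.$$
The speeds are rational, because $\gamma$ is closed and $w\neq0$ on the support of $h_j$. The linearized flow is that of the torus action composed with a unipotent path. Passing to an iterate for which the speeds are integers, we find that the mean index is
$$\mu_j\frac{\partial F}{\partial I_1}+2(n-1)\frac{\partial F}{\partial I_2}=T\Big(\mu_j\eta_j+\big(2(n-1)-\mu_jv\big)\eta_j'\Big)+\frac{\mu_jg'}{2}.$$
This is at least $-1$, since $\eta_j,\eta_j'\geq0$ and $\mu_jv\leq1$. Over the rest of $\Sigma_j$ the function $F$ depends only on $u$, and the same argument gives $\mu_j(T+g'/2)\geq-1$.
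\end{proof}

We grade $HF_m$ so that the orbits ending outside the core have their usual Conley--Zehnder index. On $\widehat V_j$ the isomorphism (F4) then raises degrees by $m\mu_j$. The unit has degree $n$, so
$$\deg y_m=n-m\mu_j.$$
Replacing a lift of $y_m$ by its component in this degree gives a lift whose spectral numbers are not larger.

We also need to switch off the wall while the loop is running. Repeat the definition of the groups of $N$ with $H+0*G$ in place of $H+G$, where $G=g_i(r)$. Since $0*G\leq2G$, the new groups map by continuation to the old ones. If $H$ Poisson commutes with $r$, then $H+0*G$ and $H+G$ differ only by a reparametrization of the flow of $G$. Their filtered Floer homologies are thus canonically isomorphic, compatibly with continuation, and in the limit the map from the new groups to the old ones is an isomorphism in each window. This applies in particular to $H=0$. We therefore obtain numbers $c^\flat(x,H)$ for $x\in SH_m(N)$ and compactly supported $H$, with
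\begin{equation}\label{eq:flat}
c_N(x,H)\leq c^\flat(x,H),\quad\text{and equality if $H$ commutes with $r$.}
\end{equation}
By (F1), $c^\flat(x,H)$ is non-increasing in $H$, and is either always $-\infty$ or continuous for the uniform norm on $\widehat W$.

\begin{proof}[Proof of Proposition \ref{prop:loops}]
Let $l$ be a contact Hamiltonian generating $\ell$, and let $m$ be an integer with
\begin{equation}\label{eq:m}
m\mu_j\geq2n+3-\mu(\ell).
\end{equation}
We claim that $l*0$ is $m$-positive. This gives $\sigma_j(\ell)\leq-\mu(\ell)/\mu_j+2n+4$. The lower bound then follows from the same inequality for $\ell^{-1}$ and Proposition \ref{prop:sigma}(i).

Let $\phi_j^T$ be the flow of $H_j$, and choose $B$ with $l\geq-B$. The element $R_{-B-1}$ is $m_0$-admissible for some $m_0$. By Lemma \ref{lem:positive}(iv), $\phi_j^S$ is $(m-m_0)$-admissible for some large $S>0$. So $\phi_j^SR_{-B-1}$ is $m$-admissible. Choose $B'\in(B,B+1)$ such that $\phi_j^SR_{-B'}$ is regular. This element is $m$-positive. Hence for every large $\rho$ there is a class $x\in SH_m(N_\rho)$ of degree $d=n-m\mu_j$, which is the restriction of a lift of $y_m$, with
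$$c_N\big(x,(-B'r)*SH_j\big)<0.$$

Fix such $\rho$ and $x$. Choose $\beta(r)\geq0$ with compact support in $(0,\infty)$, equal to $1$ near all trajectories of $rl$ that start in $\{\frac12\leq r\leq2\rho\}$. Put
$$H^T=\beta(r)\cdot\big((rl)*TH_j\big),\qquad0\leq T\leq S.$$
We have $H^S\geq\beta(r)\cdot((-B'r)*SH_j)$, and the right hand side commutes with $r$. So $c^\flat(x,H^S)<0$ by \eqref{eq:flat}. We will show that $c^\flat(x,H^T)$ is never zero. It then follows that $c_N(x,l*0)\leq c^\flat(x,H^0)<0$, which is the claim.

Fix $T$ and take $0<2\epsilon<\min(T_{\min},1/\mu_j)$. For large $i$, let $\gamma$ be an $m$-orbit of
$$H^T+0*g_i(r)=(\beta\,rl)*\big(\beta\,TH_j+g_i(r)\big)$$
with action in $[-\epsilon,\epsilon]$. On the second half of $\gamma$ the coordinate $r$ has a constant value $r_0$, and the action is $A_i(r_0)$ up to a term bounded independently of $i$. By (W2), $r_0$ is close to $[1,\rho]$. So $\gamma(1)$ is outside the core and $\gamma(0)=\gamma(1)$. By the choice of $\beta$, the first half of $\gamma$ is then a trajectory of the lifted loop. It is closed and has zero action. The second half is thus a closed orbit of $TH_j+g_i(r)$ with action $A_i(r_0)$, and $|g_i'(r_0)|\leq2\epsilon$ by (W1). By Lemma \ref{lem:index} the mean index of $\gamma$ is at least $\mu(\ell)-1$.

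After a small perturbation, all generators in the window $(-\epsilon,\epsilon)$ therefore have degree greater than $\mu(\ell)-n-2$. By \eqref{eq:m} we have $d+1\leq\mu(\ell)-n-2$. By the long exact sequence, passing from the window $(a,-\epsilon)$ to the window $(a,\epsilon)$ is an isomorphism in degree $d$, for every $a<-\epsilon$. Hence $c^\flat(x,H^T)\notin(-\epsilon,\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The lifts of the image of $\phi_{\bT}$ are the elements $\phi_{\bT}\ell^{-1}$ with $\ell\in\pi_1(\Cont(M))$. By \eqref{eq:lipschitz} and Propositions \ref{prop:sigma}(iii) and \ref{prop:loops},
$$\min(\nu_{\rm dis},\nu_{\rm osc})(\phi_{\bT}\ell^{-1})\geq\max_j\big|T_j-\mu(\ell)/\mu_j\big|-C_1$$
with $C_1$ independent of $\bT$ and $\ell$. If $\sum T_j=0$, then some coordinate of $\bT$ is at least $|\bT|/k$ and some coordinate is at most $-|\bT|/k$. The numbers $\mu(\ell)/\mu_j$ all have the same sign, so the maximum is at least $|\bT|/k$. We conclude by \eqref{eq:compare}.
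\end{proof}

\begin{q}
Are the functions $\sigma_j$ quasimorphisms for some blocks? If $\sigma_1$ and $\sigma_2$ are, then by Propositions \ref{prop:sigma} and \ref{prop:loops} the homogenization of $\mu_1\sigma_1-\mu_2\sigma_2$ descends to a non-trivial quasimorphism on $\Cont(M)$.
\end{q}

\section{Projective spaces and exotic spheres}\label{sec:examples}

\subsection{Blocks of type (b)}

Suppose that some of the blocks are projective spaces. Consider the double cover of $M$ which is non-trivial exactly over these summands. It bounds a Liouville domain $W$, built as in Section \ref{sub:setup} from one round ball for each projective summand and from two copies of every other filling and of every handle. The deck transformation extends to an involution $\iota$ of $W$. It preserves $\lambda$, and its fixed points are the centers of the balls.

For a projective summand we let $V_j$ be the ball, with Reeb flow $z\mapsto e^{2\pi it}z$, so that $\mu_j=2n$ and $p_j=\frac12$. For the other blocks $V_j$ now consists of the two copies of the filling. We define $h_j$ on the block as before, lift all contact Hamiltonians to the cover, and use only $\iota$-invariant walls and cut-offs. In the graded case the grading of $W$ can be chosen invariant, since $-\id$ preserves the square of the complex volume form of $\C^n$.

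For any given windows, the walls may be taken so high that the constant orbits near the centers have action below these windows. Then $\iota$ acts freely on the orbits in the windows, and so on the solutions asymptotic to them. Non-degeneracy and transversality for these orbits and solutions are achieved by invariant perturbations supported away from the centers, that is, by perturbations in the quotient (compare \cite[Section 5c]{KS}). By the action estimates, the moduli spaces that define differentials, continuation maps, products, units and homotopies between given windows break only along orbits in these windows. Thus our Floer complexes are free over the group ring $\Z_2[\iota]$, and all chain maps and homotopies used above are equivariant.

We now replace every Floer complex by its subcomplex of $\iota$-invariant chains. On free modules this operation is exact, so (F1)--(F4) still hold. Lemma \ref{lem:excision} holds because its proof gives an equivariant isomorphism of complexes. The proofs of Lemmas \ref{lem:spectrality} and \ref{lem:cobordism} and of Proposition \ref{prop:loops} otherwise use only the actions and indices of the generators. A closed orbit in the symplectization of the cover projects to a closed orbit in the symplectization of $M$ with the same mean index. So these proofs apply with discriminant points, spectra and mean indices taken on $M$, or on the block in the case of \eqref{eq:specSigma} and Lemma \ref{lem:unit}(ii). For a block of type (a), the invariant complex of the two copies is the complex of one copy. Hence it only remains to prove Lemma \ref{lem:unit}(i) for a projective summand.

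\begin{lemma}
Let $V_j$ be the ball with the antipodal involution. For small $\epsilon>0$ and every $b>1$, the unit $e$ is non-zero in the homology of the invariant complex in the window $(-\epsilon,b)$.
\end{lemma}

\begin{proof}
Write $C^{(a,b)}$ for the full Floer complex of a high wall $g_i(u)$ on $\C^n$. The image of $e$ in $H_n(C^{(-\epsilon,\epsilon)})\cong H^0(S^{2n-1})$ is the unit, and is non-zero. Suppose that the lemma fails. By the exact sequence of the invariant complexes, this image is then $\partial[z]$ for an invariant cycle $z\in C^{(\epsilon,b)}_{n+1}$, where $\partial$ is the connecting homomorphism.

The orbits of positive action form Morse--Bott spheres, one for each period $p\geq1$. The $p$-th sphere contributes generators of degrees between $2np-n+1$ and $2np+n$. So $C^{(\epsilon,b)}$ vanishes in degrees at most $n$, and $H_{n+1}(C^{(\epsilon,b)})$ is a quotient of $H_0(S^{2n-1})=\Z_2$. By freeness $z=z'+\iota z'$ for some chain $z'$, which is a cycle for degree reasons. The involution acts trivially on a $\Z_2$-vector space of dimension at most one. So $[z]=0$ in $H_{n+1}(C^{(\epsilon,b)})$, a contradiction.
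\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:main}}

Part (i) is Theorem \ref{thm:main}(ii) with two projective blocks and $M_0$ the standard sphere.

For (ii), let $\Sigma_*$ be the link of the singularity $z_0^3+z_1^5+z_2^2+\cdots+z_n^2=0$. For $n\geq3$ it is a homotopy sphere \cite{Br}. We refer to \cite{KvK} for the following facts. The link has a periodic Reeb flow, and it is filled by the Milnor fiber, whose canonical bundle is trivial. The Milnor fiber contains Lagrangian spheres, so its symplectic homology is non-zero. The Maslov index of the Reeb loop is
$$2\cdot30\,\Big(\frac13+\frac15+\frac{n-1}{2}-1\Big)=30n-58>0.$$
Thus $\Sigma_*$ is a positive block. The group of homotopy spheres of dimension $2n-1\geq5$ is finite \cite{KM}. If $k'>k$ is a multiple of its order, then the connected sum of $k'$ copies of $\Sigma_*$ is diffeomorphic to $S^{2n-1}$. Taking the connected sum of $M_0$ with these copies therefore only changes the contact structure inside a ball. By Theorem \ref{thm:main}(ii), the group $\Cont$ of the result contains a quasi-isometrically embedded subgroup $\R^{k'-1}$, and hence one isomorphic to $\R^k$.\qed

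\end{document}
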